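\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\pa{\partial}
\newcommand\lra{\longrightarrow}
\newcommand\bS{{}^b\kern-2ptS}
\newcommand\fA{\mathfrak A}
\newcommand\fC{\mathfrak C}
\newcommand\fD{\mathfrak D}
\newcommand\fI{\mathfrak I}
\newcommand\fK{\mathfrak K}
\newcommand\fN{\mathfrak N}
\newcommand\fP{\mathfrak P}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cT{\mathcal T}
\newcommand\cW{\mathcal W}
\newcommand\In{\operatorname{In}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[$K$-theory of the b-calculus]
{The $K$-theory of b-pseudodifferential operators, one face at a time}
\author{Claude}
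\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of the theorem of Melrose and Nistor
which describes the composition series of the $C^*$-algebra of
b-pseudodifferential operators on a manifold with corners and identifies its
boundary maps in $K$-theory with incidence matrices. We also reduce their
$\R^q$-equivariant index theorem, in one step, to the Atiyah--Singer theorem.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper we give a short proof of the main theorem of Melrose and Nistor
\cite{MN} on the norm closure, $\fA_M$, of the algebra of b-pseudodifferential
operators of order zero on a compact manifold with corners $M$. The theorem has
two parts. The kernel $\fI_0$ of the principal symbol has a composition series
in which each face of codimension $k$ contributes one summand $C_0(\R^k,\cK)$
(Theorem~\ref{series}). The boundary maps between the $K$-groups of consecutive
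subquotients are the incidence matrices of the faces (Theorem~\ref{incidence}).

The proof in \cite{MN} constructs compatible cross-sections for all the
indicial maps and uses them to approximate elements of the kernel of the joint
symbol. It reaches the boundary maps through suspension and tensor product
theorems for the completed algebras. Later treatments identify $\fI_0$ with the
$C^*$-algebra of a groupoid introduced by Monthubert \cite{Mo}, see also
\cite{LMN}. The composition series then follows from the exactness theorem for
full groupoid $C^*$-algebras together with the amenability of this groupoid.
The boundary maps are computed in that setting by Carrillo Rouse and Lescure
\cite{CRL} and, for families, by Thiry \cite{Th}.

Our proof rests on two observations. First, no compatibility between faces is
needed if they are treated in order of increasing dimension. A kernel supported
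away from the faces of dimension less than $l$ agrees, modulo the next ideal,
with a cut-off copy of its own indicial kernels, and this relation survives
norm limits. Second, the collar of a face of codimension $k$ carries a
representation of the $k$-th tensor power of the Wiener--Hopf algebra, from
which each entry of the boundary matrix can be read off. Beyond the elementary
properties of the calculus and of $K$-theory we use only Schur's test, the
Fourier transform and the index theorem for Wiener--Hopf operators on a
half-line. Groupoid $C^*$-algebras and amenability play no part, and no result
of \cite{MN} is assumed.

Several ingredients are borrowed. Cutting off an indicial operator, and
reducing the boundary map to the Wiener--Hopf extension, are ideas from
\cite{MN}. The space $G$ on which our kernels live is Monthubert's groupoid,
although we use only its topology. Tensor products were used to study Toeplitz
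operators on a quadrant by Douglas and Howe \cite{DH}, and the square root in
Proposition~\ref{symbol} is H\"ormander's device \cite[\S18.1]{Ho}.

We also deduce the $K$-groups for families of manifolds with boundary. We
conclude with the $\R^q$-equivariant index theorem of \cite{MN}, whose proof is
independent of Theorems~\ref{series} and~\ref{incidence} and uses the theorems
of Atiyah--Singer and Connes.

\section{Manifolds with corners}

Let $M$ be a compact connected manifold with corners, of dimension $n\ge1$. As
in \cite{MN}, its boundary hypersurfaces $H_1,\dots,H_N$ are assumed to be
embedded, with defining functions $\rho_1,\dots,\rho_N$. Faces are connected,
and $M$ itself is a face. We write $F^\circ$ for the interior of a face $F$ and
$\cF_l$ for the set of faces of dimension $l$.

After multiplying the $\rho_i$ by a large constant, each face $F$ of
codimension $k$ has a collar neighborhood
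$$
U_F\simeq[0,1)^k\times F
$$
in which the coordinates $x_1,\dots,x_k$ are the $\rho_i$ that vanish on $F$,
listed by increasing index. We fix one collar for each face, with no
compatibility between them, and put $t_j=-\log x_j$. Operators act on
half-densities, so that $L^2(U_F)=L^2(0,\infty)^{\otimes k}\otimes L^2(F)$ is a
closed subspace of $L^2(M)$. Kernels are written as functions by means of a
positive b-density, which in a collar we take to be $dt$ times one on $F$. A
change of b-density multiplies kernels by a positive continuous function and
affects nothing below.

The kernels will be functions on the locally compact space
\begin{multline*}
G=\{(p,p',s)\in M\times M\times\R^N:\ \rho_i(p')=e^{s_i}\rho_i(p)
\text{ for all }i,\\
p\text{ and }p'\text{ lie in the same open face}\}.
\end{multline*}
This is an open subset of the b-stretched product $M^2_b$. It is the disjoint
union of the strata $G_F=\R^k\times F^\circ\times F^\circ$, and
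$G_M=M^\circ\times M^\circ$ is dense. The sets
$$
G_l=\bigcup_{\dim F\ge l}G_F
$$
are open, and for $F\in\cF_l$ the stratum $G_F$ is closed in $G_l$.

Let $\Omega_F\subset G$ be the open set where $p,p'\in[0,1)^k\times F^\circ$.
It has coordinates $(x,s,y,y')$, where $p=(x,y)$, $p'=(e^sx,y')$, and we retain
only the $k$ components $s=t-t'$. The set $\Omega_F$ meets $G_E$ only if
$E\supset F$, and $G_F$ is its subset $\{x=0\}$.

\section{The b-calculus}

We need two standard facts about the small b-calculus \cite{Me,MP}.

(i) $\Psi^0_b(M)$ is a unital $*$-algebra of bounded operators on $L^2(M)$. The
principal symbol $\sigma$ is a $*$-morphism onto $C^\infty(\bS^*M)$ with kernel
$\Psi_b^{-1}(M)$, and $\sup|\sigma(T)|\le\|T\|$.

(ii) Every function in $C_c^\infty(G)$ is the kernel of an element of
$\Psi^{-\infty}_b(M)$. The kernel of an element of $\Psi_b^{-1}(M)$ is a sum
$\kappa'+\kappa''$ of the following form. The term $\kappa'$ has compact
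support in $G$, is continuous off the diagonal, and is $O(|z|^{1/2-n})$ in
local coordinates $z=(s,y-y')$ transverse to the diagonal. The term $\kappa''$
lies in $e^{-|s|}C_0(G)$, where $|s|=\sum_i|s_i|$.

The statement about $\kappa''$ expresses the requirement that kernels vanish to
infinite order at those boundary faces of $M_b^2$ which miss the diagonal.
These faces make up $M_b^2\setminus G$. By Lemma~\ref{schur}, requiring compact
support in $G$ instead leads to the same norm closure.

For a face $F$ of codimension $k$ let $V_r:L^2(\R^k\times F)\to L^2(M)$ be
translation by $(r,\dots,r)$, followed by restriction to the collar
$t\in(0,\infty)^k$. Then $\|V_r\|\le1$ and $V_r^*V_r\to1$ strongly as
$r\to\infty$. The \emph{indicial operator} of $T$ at $F$ is the strong limit
$$
\In_F(T)=\lim_{r\to\infty}V_r^*TV_r .
$$
In the variables $x_j$ this is the dilation limit used in \cite{MN}. The
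properties of $\In_F$ that we need are proved in Lemma~\ref{indicial}.

Let $\cK_F$ denote the compact operators on $L^2(F)$. A function
$a\in C_c(G_F)$ defines an operator on $L^2(\R^k\times F)$ with kernel
$a(t-t',y,y')$. The Fourier transform in $t$ identifies the norm closure of
these operators with
$$
\fK_F=C_0(\R^k,\cK_F).
$$
Indeed, the Riemann--Lebesgue lemma gives one inclusion, and the products
$f(s)g(y,y')$ already span a dense subspace of $\fK_F$.

\section{The norm closure and its ideals}

Let $\fA_M$ be the norm closure of $\Psi_b^0(M)$. Let $\fI_l$ be the norm
closure of the set of those $T\in\Psi_b^{-1}(M)$ whose indicial operators
vanish at all faces of dimension less than $l$. Thus $\fI_0$ is the closure of
$\Psi_b^{-1}(M)$, a closed ideal of $\fA_M$, and $\fI_{n+1}=0$.

\begin{proposition}\label{symbol}
The principal symbol induces an isomorphism $\fA_M/\fI_0\simeq C(\bS^*M)$.
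\end{proposition}

\begin{proof}
By (i), $\sigma$ extends continuously to $\fA_M/\fI_0$, and
$\theta(\sigma(T))=T+\fI_0$ defines a unital $*$-morphism
$\theta:C^\infty(\bS^*M)\to\fA_M/\fI_0$. If $c>\sup|f|$, then $c^2-|f|^2$ is
the square of a smooth real function, so $\theta(f)^*\theta(f)\le c^2$. Hence
$\theta$ extends continuously to $C(\bS^*M)$, and the extension is inverse to
$\sigma$.
\end{proof}

Denote by $\fC_l$ the norm closure of the space of operators on $L^2(M)$ with
kernel in $C_c(G_l)$.

\begin{lemma}\label{schur}
The operators with kernel in $C_c^\infty(G_l)$ are dense in $\fC_l$. A kernel
in $C_c(G)$ that vanishes outside $G_l$ defines an element of $\fC_l$.
Moreover, $\fC_0=\fI_0$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many charts in which the b-density is at most
$C\,dt\,dy$, with $y$ bounded. We see that the integral of $e^{-|s|}$ in either
of the variables $p,p'$ is bounded uniformly in the other. By Schur's test, the
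operator with kernel $e^{-|s|}f$ has norm at most $C\sup|f|$. Uniform
approximation of $f$ now gives the first two statements, and shows that the
term $\kappa''$ in (ii) defines an element of $\fC_0$.

Cutting off $\kappa'$ in the region $|z|<\varepsilon$ leaves a kernel in
$C_c(G)$ and, again by Schur's test, changes the operator by
$O(\varepsilon^{1/2})$. Thus $\fI_0\subset\fC_0$. The reverse inclusion follows
from (ii) and the first statement.
\end{proof}

\begin{lemma}\label{indicial}
The limit $\In_F(T)$ exists for every $T\in\fI_0$, and $\In_F$ is a
$*$-morphism on $\fI_0$. If $T$ has kernel $\kappa\in C_c(G)$, then $\In_F(T)$
has kernel $\kappa|_{G_F}$.
\end{lemma}

\begin{proof}
Let $T$ have kernel $\kappa\in C_c(G)$ and let $A$ have kernel $\kappa|_{G_F}$.
Take $u\in C_c(\R^k\times F^\circ)$, supported over a compact set
$L\subset F^\circ$. As $\varepsilon\to0$, the compact sets
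$\supp\kappa\cap\{p'\in[0,\varepsilon]^k\times L\}$ decrease to a subset of
$G_F$, so they eventually lie in $\Omega_F$. For large $r$, therefore, $TV_ru$
involves only the values $\kappa(x,s,y,y')$ with $(s,y,y')$ in a fixed compact
set and $x=O(e^{-r})$. These converge uniformly to $\kappa(0,s,y,y')$, whence
\begin{equation}\label{limit}
\|TV_ru-V_rAu\|\lra0 .
\end{equation}
It follows that $\|A\|\le\|T\|$. So $T\mapsto A$ extends continuously to
$\fC_0=\fI_0$, and \eqref{limit} persists for all $T\in\fI_0$ and $u\in L^2$.
This shows that $\In_F(T)=A$ and, applied twice, that $\In_F$ is
multiplicative. It preserves adjoints because $T\mapsto V_r^*TV_r$ does.
\end{proof}

\begin{theorem}\label{series}
The $\fI_l$ form a composition series of closed ideals
$$
\fA_M\supset\fI_0\supset\fI_1\supset\dots\supset\fI_n=\cK_M,
$$
and $\fI_l=\{T\in\fI_0:\In_F(T)=0\text{ whenever }\dim F<l\}$. The principal
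symbol and the indicial maps give isomorphisms $\fA_M/\fI_0\simeq C(\bS^*M)$
and
$$
\fI_l/\fI_{l+1}\simeq\bigoplus_{F\in\cF_l}C_0(\R^{n-l},\cK_F),
\qquad 0\le l\le n.
$$
\end{theorem}

\begin{proof}
Put $\In_l=\bigoplus_{F\in\cF_l}\In_F$. A kernel in $C_c(G_l)$ restricts to an
element of $C_c(G_F)$ for each $F\in\cF_l$. By Lemma~\ref{indicial}, $\In_l$
therefore maps $\fC_l$ into $\bigoplus\fK_F$, and it annihilates $\fC_{l+1}$.

For $F\in\cF_l$ choose $\varphi_F\in C_c([0,1)^{n-l})$ with $\varphi_F(0)=1$,
regarded as a function on the collar of $F$. Define a bounded linear map on
$\bigoplus\fK_F$ by
$$
\lambda(A)=\sum_{F\in\cF_l}\varphi_F\,V_0A_FV_0^*\,\varphi_F ,
$$
each $V_0$ being that of the face in question. If $A_F$ has kernel
$a\in C_c(G_F)$, the corresponding term has kernel
$\varphi_F(x)\,a(s,y,y')\,\varphi_F(e^sx)$. This lies in
$C_c(\Omega_F)\subset C_c(G_l)$, equals $a$ on $G_F$, and vanishes on $G_E$ for
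every other $E\in\cF_l$. By continuity, $\lambda$ takes values in $\fC_l$ and
$\In_l\circ\lambda$ is the identity.

If $T$ has kernel in $C_c(G_l)$, the kernel of $T-\lambda(\In_lT)$ lies in
$C_c(G_l)$ and vanishes outside $G_{l+1}$. By Lemma~\ref{schur},
$$
T-\lambda(\In_lT)\in\fC_{l+1},
$$
and by continuity the same holds for every $T\in\fC_l$. We have proved that
$$
0\lra\fC_{l+1}\lra\fC_l\xrightarrow{\ \In_l\ }
\bigoplus_{F\in\cF_l}\fK_F\lra0
$$
is exact.

Starting from $\fC_0=\fI_0$, we see by induction that $\fC_l$ is the joint
kernel in $\fI_0$ of the $\In_F$ with $\dim F<l$. So it is a closed ideal of
$\fI_0$, hence of $\fA_M$, and it contains $\fI_l$. Since smooth kernels are
dense in $\fC_l$, it equals $\fI_l$. Proposition~\ref{symbol} gives the
remaining quotient.
\end{proof}

As the isomorphisms are given by the symbol and the indicial maps, they inherit
the naturality of these maps under local diffeomorphisms.

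\section{The boundary maps in $K$-theory}

The Wiener--Hopf algebra $\cW$ is the closed span, in the bounded operators on
$L^2(0,\infty)$, of the compact operators and the operators $W_f$ with kernel
$f(t-t')$, $f\in C_c(\R)$. It is classical \cite[Chapter 9]{BS} that there is
an exact sequence of $C^*$-algebras
$$
0\lra\cK\lra\cW\overset{\tau}{\lra}C_0(\R)\lra0,\qquad\tau(W_f)=\hat f,
$$
whose index map $K_1(C_0(\R))\to K_0(\cK)$ is an isomorphism, the index being
the winding number up to sign. Thus $K_*(\cW)=0$, and the suspended sequence
\begin{equation}\label{WH}
0\lra C_0(\R^{k-1})\otimes\cK\lra C_0(\R^{k-1})\otimes\cW\lra C_0(\R^k)\lra0
\end{equation}
also has bijective boundary maps. We fix generators
$\beta_k\in K_k(C_0(\R^k))\simeq\Z$ by $\beta_0=1$ and $\pa\beta_k=\beta_{k-1}$
in \eqref{WH}, the variable of $\cW$ being the last one. This is only a sign
convention. Recall that permuting the coordinates multiplies $\beta_k$ by the
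sign of the permutation.

Orient the normal bundle $NF$ of each face in any way. Let $e_F\in K_k(\fK_F)$
be the image of $\beta_k$ under tensoring with a rank one projection if
$(x_1,\dots,x_k)$ is positively oriented, and its negative otherwise. By
Theorem~\ref{series}, $K_i(\fI_l/\fI_{l+1})$ is free on the $e_F$, $F\in\cF_l$,
when $n-l+i$ is even, and is zero otherwise.

If $F'$ is a boundary hypersurface of $F$, put $[F:F']=1$ when the orientation
of $NF$, followed by the inward normal of $F'$ in $F$, is the orientation of
$NF'$, and $[F:F']=-1$ when it is not. For all other pairs put $[F:F']=0$. If
$M$ and its faces are oriented, and $NF$ is oriented by $TM=NF\oplus TF$, these
are the incidence numbers of \cite{MN}. Using normal orientations, as in
\cite{CRL}, also covers nonorientable $M$.

Fix a face $F'\in\cF_{l-1}$, of codimension $k=n-l+1\ge1$. The faces of
dimension $l$ containing it are $F_1,\dots,F_k$, where $F_j$ is given in the
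collar of $F'$ by $x_i=0$ for $i\ne j$. Choose a rank one projection $P$ on
$L^2(F')$ with kernel in $C_c(F'^\circ\times F'^\circ)$. Define a $*$-morphism
$\iota$ on the spatial tensor power $\cW^{\otimes k}$ by
$$
\iota(w)=w\otimes P\quad\text{on }
L^2(U_{F'})=L^2(0,\infty)^{\otimes k}\otimes L^2(F'),
$$
extended by zero to $L^2(M)$. Let
$\tau_j:\cW^{\otimes k}\to C_0(\R^{k-1})\otimes\cW$ be the surjection which
applies $\tau$ to every factor but the $j$-th.

\begin{lemma}\label{collar}
The range of $\iota$ lies in $\fI_{l-1}$, and
$$
\In_{F'}\iota(w)=\tau^{\otimes k}(w)\otimes P,\qquad
\In_{F_j}\iota(w)=\tau_j(w)\otimes P,
$$
where $\cW\otimes P$ acts on $L^2((0,\infty)\times F')\subset L^2(F_j)$. If a
face $E$ does not contain $F'$, then $\In_E\iota(w)=0$.
\end{lemma}

\begin{proof}
Let $\varphi(t)$ be continuous, zero near $t=0$ and one for $t\ge1$. The
operator $W_f-\varphi W_f\varphi$ is Hilbert--Schmidt. Hence $\cW$ is the
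closed span of the operators $\varphi W_f\varphi$ and of the operators with
kernel in $C_c((0,\infty)^2)$. In the coordinates $x=e^{-t}$, $s=t-t'$ all
these kernels are continuous and compactly supported on
$\{0\le x<1,\ e^sx<1\}$, and $\tau$ is restriction to $x=0$ followed by the
Fourier transform. If $w$ is a tensor product of $k$ such operators, the kernel
of $\iota(w)$ lies in $C_c(\Omega_{F'})\subset C_c(G_{l-1})$. Restricting it to
the strata gives the formulas, by Lemma~\ref{indicial}. Such $w$ span a dense
subspace.
\end{proof}

\begin{theorem}\label{incidence}
Let $\pa:K_{i-1}(\fI_{l-1}/\fI_l)\to K_i(\fI_l/\fI_{l+1})$ be the boundary map
of the extension $\fI_{l-1}/\fI_{l+1}$, where $1\le l\le n$. If $n-l+i$ is odd
then $\pa=0$, and if it is even then
$$
\pa e_{F'}=\sum_{F\in\cF_l}[F:F']\,e_F,\qquad F'\in\cF_{l-1}.
$$
\end{theorem}

\begin{proof}
In the odd case both groups vanish. In the even case, reversing an orientation
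changes the two sides in the same way, so we may orient each normal bundle by
$(x_1,x_2,\dots)$. Then $[F_j:F']=(-1)^{k-j}$.

Fix $F\in\cF_l$, and put $\fN=\fI_l\cap\ker\In_F$ and $\fD=\fI_{l-1}/\fN$. By
naturality, the $F$-component of $\pa$ is the boundary map of
$$
0\lra\fK_F\lra\fD\lra\fI_{l-1}/\fI_l\lra0 .
$$
By Theorem~\ref{series} and Lemma~\ref{collar}, $\iota(w)\in\fN$ exactly when
$\tau^{\otimes k}(w)=0$ and $\In_F\iota(w)=0$.

If $F$ does not contain $F'$, the second condition always holds. So $\iota$
induces a morphism $C_0(\R^k)\to\fD$, and the image of $\beta_k$ is a lift of
$e_{F'}$. The coefficient of $e_F$ is therefore zero.

If $F=F_j$, both conditions follow from $\tau_j(w)=0$, and $\iota$ induces a
commutative diagram
$$
\begin{CD}
0@>>>C_0(\R^{k-1})\otimes\cK@>>>C_0(\R^{k-1})\otimes\cW@>>>C_0(\R^k)@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>\fK_F@>>>\fD@>>>\fI_{l-1}/\fI_l@>>>0 .
\end{CD}
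$$
The left arrow is tensoring with $P$, so it takes $\beta_{k-1}$ to $e_F$. The
right arrow moves the last variable to the $j$-th place and tensors with $P$,
so it takes $\beta_k$ to $(-1)^{k-j}e_{F'}$. Since $\pa\beta_k=\beta_{k-1}$ in
the top row, the coefficient of $e_F$ in $\pa e_{F'}$ is $(-1)^{k-j}$.
\end{proof}

This completes the proof of the main theorem. Suppose now that $M$ is a
manifold with boundary, with $m\ge1$ boundary components. Then
$\fI_0=\fI_{n-1}$, and by Theorem~\ref{incidence} the boundary map
$K_1(\fI_0/\fI_n)=\Z^m\to K_0(\fI_n)=\Z$ is the sum. Hence
\begin{equation}\label{bdry}
K_0(\fI_0)=0,\qquad K_1(\fI_0)\simeq\Z^{m-1}.
\end{equation}

Let $Z\to B$ be a locally trivial bundle with fibre $M$ over a locally compact
Hausdorff space. The norm closure $\fA_Z$ of the compactly supported continuous
families of operators in $\Psi^0_b$ consists of the $C_0$-sections of a locally
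trivial bundle with fibre $\fA_M$. Let $\fI_l(Z)$ be the corresponding ideals,
let $Q_Z=\fA_Z/\fI_n(Z)$, and let $\bS^*_fZ$ be the fibrewise b-cosphere
bundle. The ideal $\fI_n(Z)$ consists of the compact operators on a bundle of
Hilbert spaces, so $K_*(\fI_n(Z))=K^*(B)$.

\begin{corollary}\label{families}
If $\pa M$ is connected and nonempty, then
$\sigma_*:K_i(\fA_Z)\to K^i(\bS_f^*Z)$ is an isomorphism, the sequence
$$
0\lra K_i(\fI_0(Z)/\fI_n(Z))\overset{j}{\lra}K_i(Q_Z)
\overset{\sigma_*}{\lra}K^i(\bS^*_fZ)\lra0
$$
is exact, and the index map $\Ind:K_i(Q_Z)\to K^{i-1}(B)$ splits it, in the
sense that $\Ind\circ j$ is an isomorphism.
\end{corollary}

\begin{proof}
By \eqref{bdry} and the K\"unneth theorem \cite[\S23.1]{Bl},
$C_0(U)\otimes\fI_0$ has zero $K$-theory for every locally compact $U$. Adding
trivializing open sets one at a time, and then passing to the direct limit, we
obtain $K_*(\fI_0(Z))=0$. This gives the first assertion. It follows that
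$K_i(Q_Z)\to K^i(\bS^*_fZ)$ is onto for both values of $i$, which gives the
exact sequence. Finally, $\Ind\circ j$ is the boundary map of the ideal
$\fI_n(Z)\subset\fI_0(Z)$, and this is bijective because $K_*(\fI_0(Z))=0$.
\end{proof}

When $B$ is a point this says that $K_0(Q_M)\simeq K^0(\bS^*M)$ and
$K_1(Q_M)\simeq\Z\oplus K^1(\bS^*M)$. Connectedness of $\pa M$ is implicit in
the preprint version of \cite{MN}. By \eqref{bdry} it cannot be omitted.

\section{The $\R^q$-equivariant index}

Now let $F$ be a closed connected manifold of dimension $n\ge0$, and let
$X=\R^q\times F$ with $q\ge1$. Let $\fA_F$ be the norm closure of the
translation invariant classical pseudodifferential operators of order zero on
$X$ whose kernels have compact support modulo $\R^q$. Let $Y=S^*X/\R^q$ be the
sphere bundle of $\R^q\times T^*F$. The proof of Proposition~\ref{symbol}
applies unchanged. Cutting off kernels near the diagonal, as in
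Lemma~\ref{schur}, shows that the operators of order $-1$ have closure
$C_0(\R^q,\cK_F)$. We obtain an exact sequence
\begin{equation}\label{susp}
0\lra C_0(\R^q,\cK_F)\lra\fA_F\overset{\sigma}{\lra}C(Y)\lra0 .
\end{equation}
Its boundary map $\pa:K_{q+1}(C(Y))\to K_q(C_0(\R^q))\simeq\Z$ is the
equivariant index.

Orient $T^*F$ as an almost complex manifold, and $Y$ as the boundary of the
ball bundle of $\R^q\times T^*F$. In this section the generator of
$K_q(C_0(\R^q))$ is normalized by the Chern character. That is, it is the
boundary, for $F$ a point, of a class on $Y=S^{q-1}$ with
$\langle\Ch,[S^{q-1}]\rangle=1$. Let $\cT(F)$ be the Todd class of the
complexified cotangent bundle, pulled back to $Y$.

We use two published theorems. The first is Connes' Thom isomorphism \cite{Co},
applied $q$ times. For every action of $\R^q$ on a $C^*$-algebra $A$ it gives
an isomorphism $K_i(A)\to K_{i+q}(A\rtimes\R^q)$. This isomorphism is natural,
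and it commutes with boundary maps up to a sign depending only on $i$ and $q$.
For the trivial action it is the product with a fixed generator $\beta$ of
$K^q(\R^q)$.

The second is the Atiyah--Singer theorem \cite{AS}. Let $\fP$ be the norm
closure of the classical operators of order zero on $X$ with compactly
supported kernels, an extension of $C_0(S^*X)$ by $\cK$. Its index map is
\begin{equation}\label{AS}
\Ind(b)=(-1)^{n+q}\langle\Ch(b)\,\cT(F),[S^*X]\rangle,\qquad b\in K^1(S^*X),
\end{equation}
as one sees by regarding $X$ as an open subset of the closed manifold
$S^q\times F$.

\begin{theorem}\label{index}
For every $a\in K_{q+1}(C(Y))$,
$$
\pa a=(-1)^n\langle\Ch(a)\,\cT(F),[Y]\rangle .
$$
\end{theorem}

\begin{proof}
Let $\zeta\in\R^q$ act on $\fA_F$ by
$T\mapsto e^{i\zeta\cdot t}Te^{-i\zeta\cdot t}$. The action is continuous,
because $[t_j,T]$ is bounded when $T$ is pseudodifferential. It is trivial on
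$C(Y)$, and it is translation on $C_0(\R^q,\cK_F)$.

The unitaries $e^{i\zeta\cdot t}$ define a representation of $\fA_F\rtimes\R^q$
on $L^2(X)$. A dense subspace of the crossed product is spanned by elements
represented by $Tf(t)$, with $T$ pseudodifferential and $f\in C_c^\infty(\R^q)$.
Such an operator has compactly supported kernel and symbol $f\sigma(T)$. Taking
the crossed product of \eqref{susp}, we therefore get a commutative diagram
with exact rows
$$
\begin{CD}
C_0(\R^q,\cK_F)\rtimes\R^q@>>>\fA_F\rtimes\R^q@>>>C_0(\R^q)\otimes C(Y)\\
@VVV@VVV@|\\
\cK(L^2(\R^q))\otimes\cK_F@>>>\fP@>>>C_0(S^*X).
\end{CD}
$$
The left arrow is the Stone--von Neumann isomorphism
$C_0(\R^q)\rtimes\R^q\simeq\cK$, tensored with $\cK_F$. Connes' theorem now
gives
$$
\pa a=\pm\Ind(\beta\times a),
$$
with a sign depending only on $q$.

The orientation of $S^*X=\R^q\times Y$ differs from the product orientation by
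a sign depending only on $q$, since $T^*X=T^*\R^q\times T^*F$ as almost complex
manifolds. Also $\langle\Ch(\beta),[\R^q]\rangle=\pm1$. So \eqref{AS} yields
the stated formula up to a sign depending only on $q$. Taking $F$ to be a point
shows that this sign is $+1$.
\end{proof}

\section{Final comments}

In \cite{MN} Theorem~\ref{index} is proved by induction on $q$, using the
composition series of an auxiliary manifold with corners to trade one parameter
for one space variable at each step. The crossed product trades all $q$
parameters at once. The two arguments are related through Rieffel's proof
\cite{Ri} of Connes' theorem, which is itself based on a Wiener--Hopf
extension. The interplay between pseudodifferential extensions and dual actions
is not new. It goes back to Baaj \cite{Ba} and is developed by Debord and
Skandalis \cite{DS}, and the diagram above is an elementary instance of it.

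\end{document}
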